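# Least dissipation in kinetic proofreading: Exact trade-offs for networks of arbitrary topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kinetic proofreading buys accuracy with free energy. The price has been computed for particular schemes and bounded from below for some classes of networks. We determine its least value over all networks in which the transition-state free energies of the wrong and right substrates differ by amounts confined to a window of width $\Gamma$. The result is an elementary function of the error rate and holds arbitrarily far from equilibrium. At small errors, each further reduction by a factor $e$ costs $k_{\rm B}T/\sinh^2(\Gamma/4)$ per product. The optimum is approached by a ladder operated as a counter-current cascade, and a chain of two-reaction cycles is optimal for every number of states. We also obtain the sharp leading term of the time–error trade-off. The same method proves a recent conjecture of Ravi on the initial cost of proofreading in dissociation-based networks.

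## 1. Introduction

Cells copy and translate their genetic material with far fewer errors than the binding energies of the substrates would suggest. Hopfield [1] and Ninio [2] explained this by driven reaction cycles, which give the enzyme a second chance to reject a wrong substrate. Bennett [3] related the resulting error to the dissipation. Ehrenberg and Blomberg [4] and Freter and Savageau [5] studied how the checking is best spread over several stages. Murugan, Huse and Leibler (MHL) [6] showed that ladder networks can combine exponentially small errors with moderate completion times, and Sartori and Pigolotti [7] distinguished energetic from kinetic discrimination. Rao and Peliti [8] gave these schemes a common thermodynamic description. They obtained the time, dissipation and efficiency as functions of the error for the Michaelis–Menten (MM), Hopfield and MHL models, by varying the catalytic rate with the other rates fixed.

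Later work has provided general limits on the attainable error [9,10] and numerical Pareto fronts for given schemes [11,12]. Yu, Kolomeisky and Igoshin [13] found the least number of futile cycles for multistage schemes in which a rejected substrate returns directly to solution. When the wrong substrate unbinds $f$ times faster, this number grows as the error to the power $-1/(f-1)$, even with infinitely many stages.

Wong, Amir and Gunawardena (WAG) [14] proposed a logarithmic lower bound on the entropy production of dissociation-based networks. Ravi [15], in the work closest to ours, proved and strengthened it and extended it to selective internal barriers. Those bounds charge only the binding and unbinding reactions. The least *total* entropy production is determined in [15] within linear response, and even its initial slope in the nonlinear problem is left as a conjecture.

In the present work we minimize the entropy production of [8] over the rates, the topology and the number of states together. As in [15], we weight the two conservation laws by functions of the ratio of wrong to right occupation, and we use a quadratic inequality for each reaction. The new ingredient is an exact integral representation of the dissipation of a reaction. It makes the quadratic inequality valid at any driving force, and it leads to a bound that can be saturated at every error.

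The networks are defined in sec. 2, and a single reaction is analyzed in sec. 3. The trade-off is derived as a lower bound in sec. 4 and shown to be exact in sec. 5. The kinetic regime is treated in sec. 6 and the mean step time in sec. 7. In sec. 8 we prove Ravi's conjecture. We end with the questions that remain open.

## 2. Description

The enzyme has one or more free states, denoted by $\&$, and $N$ bound states $x$. Each bound state exists in a right (r) and a wrong (w) version. The states are joined by reversible *internal* reactions $e$, which include binding and unbinding. The graph is connected and otherwise arbitrary, and parallel reactions are allowed. Some bound states are *exits*, from which an irreversible catalysis releases the product and returns the enzyme to a free state.

Both substrates are driven by the same chemical forces. Setting $k_{\rm B}T=1$, we write their internal and catalytic rates as

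$$k^{\rm w}_{e,x\to y}=e^{\gamma_x-\delta_e}\,k^{\rm r}_{e,x\to y},\qquad F^{\rm w}_x=e^{\gamma_x-\delta^F_x}\,F^{\rm r}_x . \tag{1}$$

Here $\gamma_x$ is the excess free energy of the wrong complex, with $\gamma_\&=0$, while $\delta_e$ and $\delta_x^F$ are the excess free energies of its transition states. The only restriction is that the enzyme has a limited power of recognition:

$$\delta_-\le\delta_e\le\delta_+,\qquad \delta^F_x\le\delta_+ . \tag{2}$$

We put

$$\Gamma=\delta_+-\delta_->0,\qquad q=e^{\Gamma/2},\qquad \rho_0=e^{-\delta_+}.$$

All the models of [8] are of this form, including the one with correlated steps, which has two free states. In the purely energetic regime, $\delta_-=0$ and $\delta_+=\delta^F=\gamma$. In the purely kinetic regime, $\delta_-=\delta^F=0$ and $\delta_+=\delta$.

Let $J_{\rm r}$ and $J_{\rm w}$ be the stationary rates of right and wrong catalysis. The error rate is $\xi=J_{\rm w}/(J_{\rm r}+J_{\rm w})$, and the mean step time is $\tau=1/(J_{\rm r}+J_{\rm w})$. It is convenient to use

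$$\rho=\frac{J_{\rm w}}{J_{\rm r}}=\frac{\xi}{1-\xi},\qquad L=\ln\frac{\rho_0}{\rho}.$$

From now on all fluxes are measured in units of $J_{\rm r}$.

From the stationary probabilities we define the *level* of a state, and from the barriers the *factor* of a reaction:

$$v_x=\rho_0\,e^{\gamma_x}\frac{p^{\rm w}_x}{p^{\rm r}_x},\qquad v_\&=\rho_0,\qquad c_e=e^{\delta_+-\delta_e}\in[1,q^2].$$

Similarly $c^F_x=e^{\delta_+-\delta^F_x}\ge1$. Equation (1) then takes a simple form: *if a transition with factor $c$ leaves the state $x$ with right flux $j$, its wrong flux is $c\,v_xj$.*

Conversely, take one free state and any levels and positive right fluxes that conserve both substrates at each bound state. They are the steady state of a network of our class. Indeed, we may choose the $\gamma_x$ and the positive weights $p_\&$ and $p_x^{\rm r}$ freely, set $k^{\rm r}=j/p$, read $p_x^{\rm w}$ from $v_x$, and normalize. That flux ratios are controlled by the barriers alone was noted in [16].

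### Thermodynamic description

Following [8], we sum Schnakenberg's entropy production [17] over the internal reactions and leave out the catalysis. Let $T(a,b)=(a-b)\ln(a/b)$. A reaction with right fluxes $j^+$ from $x$ to $y$ and $j^-$ from $y$ to $x$ contributes

$$\sigma_e=T(j^+,j^-)+c_e\,T(v_xj^+,v_yj^-). \tag{3}$$

The dissipation per right product is $\sigma=\sum_e\sigma_e$. Reactions between free states can only add to it, and we ignore them. The entropy production per step of [8] is $\Delta_{\rm i}S=(1-\xi)\sigma$.

## 3. The elementary reaction

Consider one reaction with factor $c$, oriented so that $v_x>v_y$. Its net right and wrong currents are

$$J=j^+-j^-,\qquad I=c\,(v_xj^+-v_yj^-).$$

**Lemma 1.** *The currents $(J,I)$ arise from positive fluxes $j^\pm$ if and only if $I-cvJ>0$ for all $v\in[v_y,v_x]$. In that case*

$$\sigma_e=\int_{v_y}^{v_x}h_{cv}(J,I)\,\frac{dv}{v},\qquad h_z(J,I)=\frac{zJ^2+I^2}{I-zJ}. \tag{4}$$

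*Proof.* We have $I-cvJ=c[(v_x-v)j^++(v-v_y)j^-]$, and in particular

$$j^+=\frac{I-cv_yJ}{c(v_x-v_y)},\qquad j^-=\frac{I-cv_xJ}{c(v_x-v_y)}. \tag{5}$$

This gives the first statement. By (3) and (5),

$$\sigma_e=(J+I)\ln\frac{j^+}{j^-}+I\ln\frac{v_x}{v_y}=\int_{v_y}^{v_x}\left[\frac{(J+I)\,cJ}{I-cvJ}+\frac Iv\right]dv,$$

which is (4). ∎

A reaction can therefore be cut at any intermediate level into two reactions in series, with the same currents and the same total dissipation. This holds however strongly it is driven.

We now bound $h_z$ by linear functions of the currents. One has

$$h_z(J,I)-(\lambda J-\mu I)=\frac{G_z(J,I)}{I-zJ}, \tag{6}$$

$$G_z(J,I)=z(1+\lambda)J^2-(\lambda+z\mu)JI+(1+\mu)I^2 .$$

We call $(\lambda,\mu)$ *admissible at level $v$* if the quadratic form $G_z$ is nonnegative for $z=v$ and for $z=q^2v$. Since $G_z$ is affine in $z$, it is then nonnegative for every $z=cv$ allowed by (2). The pair $(0,0)$ is always admissible.

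**Lemma 2.** *Let $(\lambda(v),\mu(v))$ be piecewise continuous, admissible at each level, and zero outside a compact subinterval of $(0,\rho_0]$. Put*

$$\Lambda(v)=\int_v^\infty\lambda(v')\frac{dv'}{v'},\qquad M(v)=\int_v^\infty\mu(v')\frac{dv'}{v'}.$$

*Let a set of internal reactions deliver the net right and wrong currents $P_x$ and $W_x$ to the bound state $x$. Then, summing over this set,*

$$\sum_e\sigma_e\ \ge\ \sum_x\left[\Lambda(v_x)P_x-M(v_x)W_x\right]. \tag{7}$$

*Proof.* By (4) and (6),

$$\sigma_e\ge J\,[\Lambda(v_y)-\Lambda(v_x)]-I\,[M(v_y)-M(v_x)].$$

This also holds when $v_x=v_y$. Sum over the reactions and use $\Lambda(\rho_0)=M(\rho_0)=0$ at the free states. ∎

## 4. The general network

We choose the multipliers so that both forms $G_v$ and $G_{q^2v}$ become perfect squares. With $R(v)=\sqrt{(1+v)(1+q^2v)}$, define

$$\mu^*(v)=\frac{2\,[1+qv+R(v)]}{(q-1)^2\,v},\qquad \lambda^*(v)=qv\mu^*,\qquad \omega(v)=\frac{(q+1)\,v\mu^*}{2(1+\mu^*)}. \tag{8}$$

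The function $\mu^*$ is decreasing, and it is the positive root of

$$(q+1)^2v\mu^2=4(1+\mu)(1+qv\mu).$$

This equation says that $v(1+\lambda^*)=(1+\mu^*)\omega^2$. Hence

$$G_v=(1+\mu^*)(I-\omega J)^2,\qquad G_{q^2v}=(1+\mu^*)(I-q\omega J)^2, \tag{9}$$

and $(\lambda^*,\mu^*)$ is admissible.

**Theorem 1.** *Every network obeying (1) and (2) with $\rho<\rho_0$ satisfies*

$$\boxed{\ \sigma\ \ge\ \Phi(\rho)=\frac{2}{(q-1)^2}\int_\rho^{\rho_0}\frac{[1+qv+R(v)]\,(qv-\rho)}{v^2}\,dv\ } \tag{10}$$

*Proof.* Let $\Lambda^*(v)$ and $M^*(v)$ be the integrals of $\lambda^*$ and $\mu^*$ from $v$ to $\rho_0$, as in Lemma 2, and set them to zero for $v\ge\rho_0$. Then $\Phi(v)=\Lambda^*(v)-vM^*(v)$, which extends $\Phi$ by zero beyond $\rho_0$. For $v<\rho_0$,

$$\Phi'(v)=-M^*(v)-(q-1)\mu^*(v)$$

is negative and increasing. Thus $\Phi$ is convex on $(0,\infty)$, and with $\beta=-\Phi'(\rho)$ we have

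$$\Phi(v)+\beta v\ge\Phi(\rho)+\beta\rho\qquad\text{for all }v>0. \tag{11}$$

Since $\beta>M^*(\rho)$ and $M^*$ diverges at zero, there is a $v_c<\rho$ with $M^*(v_c)=\beta$. Apply Lemma 2 to all internal reactions, with multipliers $(\lambda^*,\mu^*)$ on $[v_c,\rho_0]$. In the steady state $P_x$ and $W_x$ are the catalytic fluxes, so that

$$\sum_xP_x=1,\qquad \sum_xW_x=\rho,\qquad W_x\ge v_xP_x\ge0 .$$

Writing $\bar v_x=\max(v_x,v_c)$, we obtain

$$\sigma+\beta\rho\ \ge\ \sum_x\left\{\Lambda^*(\bar v_x)P_x+[\beta-M^*(\bar v_x)]W_x\right\}\ \ge\ \sum_xP_x\,[\Phi(\bar v_x)+\beta\bar v_x].$$

The last step uses that $\beta-M^*(\bar v_x)$ is nonnegative, and zero when $v_x<v_c$. Equation (11) now gives $\sigma\ge\Phi(\rho)$. ∎

The integral is elementary. One has $\Phi(\rho)=2[H(\rho_0)-H(\rho)]/(q-1)^2$, where

$$\begin{aligned}H(v)={}&q^2v+qR+\frac{\rho(1+R)}{v}+q(1-\rho)\ln v\\&+(1+q^2-2q\rho)\ln\!\left(q\sqrt{1+v}+\sqrt{1+q^2v}\right)\\&-\left[2q-(1+q^2)\rho\right]\ln\frac{\sqrt{1+v}+\sqrt{1+q^2v}}{\sqrt v}.\end{aligned}$$

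Its behavior is more easily read from $1\le R\le1+(1+q^2)v/2$, which gives

$$K\left[L-\frac{1-e^{-L}}{q}\right]\le\Phi(\rho)\le K\left[L+\frac{(q+1)^2\rho_0}{4}\right], \tag{12}$$

$$K=\frac{4q}{(q-1)^2}=\frac1{\sinh^2(\Gamma/4)}.$$

For the energetic regime with $\gamma=3$, the value used in [8], $K\simeq1.48$. For $e^\gamma=100$, $K=40/81$, and the value of $\Phi$ at $\rho=10^{-4}$ lies between $2.2$ and $2.5$.

The efficiency of [8] is $\eta=|\Delta_{\rm c}S|/(|\Delta_{\rm c}S|+\Delta_{\rm i}S)$, where $\Delta_{\rm c}S<0$ is the mean of $\ln(p_\&/p_{\rm exit})$ over catalytic events. Theorem 1 gives

$$\eta\le\frac{|\Delta_{\rm c}S|}{|\Delta_{\rm c}S|+(1-\xi)\Phi(\rho)}. \tag{13}$$

The occupation of the exit can be changed without changing any flux ratio. Hence (13) is sharp, for each value of $\Delta_{\rm c}S$, whenever (10) is.

## 5. The Murugan–Huse–Leibler ladder

Equation (9) shows how to saturate the bound. Each level must be crossed by a reaction with $c=1$ and $I/J=\omega$, and by one with $c=q^2$ and $I/J=q\omega$. We call *double chain* a sequence of states $\&=0,1,\dots,n$, with exit $n$, in which neighbors are joined by at most two reactions, with factors $1$ and $q^2$.

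We need some properties of $\omega$. Since $\mu^*>4q/(q-1)^2$, equation (8) gives

$$1<\frac{2q}{q+1}<\frac{\omega(v)}{v}<\frac{q+1}{2}<q. \tag{14}$$

Eliminating $\mu^*$ between (8) and $v(1+\lambda^*)=(1+\mu^*)\omega^2$ gives

$$v=V(\omega)\equiv\omega\,\frac{2+(q+1)\omega}{q+1+2q\omega}. \tag{15}$$

Since $V$ is increasing, so is $\omega(v)$. The ratio $\omega/v$ decreases, because $\mu^*$ does.

**Theorem 2.** *Let $\rho<\rho_0$ and $c^F=1$. There are double chains with $n$ bound states and*

$$\sigma=\Phi(\rho)+O(L^3/n^2)$$

*as $L/n\to0$, with a constant depending only on $q$ and $\rho_0$. Thus $\Phi(\rho)$ is the infimum of the dissipation. In the purely energetic regime it is approached by MHL ladders.*

*Proof.* Put $\epsilon=L/n$, $v_k=\rho_0e^{-k\epsilon}$ and $\omega_k=\omega(v_{k-1})$. Between the states $k-1$ and $k$ place a *forward* reaction with $c=1$ and a *return* reaction with $c=q^2$. Give them the currents $J_k^+(1,\omega_k)$ and $-J_k^-(1,q\omega_k)$ respectively, where

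$$J_k^+=\frac{q\omega_k-\rho}{(q-1)\omega_k},\qquad J_k^-=\frac{\omega_k-\rho}{(q-1)\omega_k}. \tag{16}$$

Both numbers are positive, since $\omega_k>v_{k-1}>\rho$. The two pairs of currents add up to $(1,\rho)$, which is also what the exit releases at the level $v_n=\rho$. Both substrates are therefore conserved.

Lemma 1 requires $v<\omega_k<qv$ on $[v_k,v_{k-1}]$. By (14) this holds once $e^\epsilon<2q/(q+1)$. Equations (4), (6) and (9) then give

$$\sigma-\Phi=\sum_{k=1}^n\int_{v_k}^{v_{k-1}}(1+\mu^*)(\omega_k-\omega)^2\left[\frac{J_k^+}{\omega_k-v}+\frac{qJ_k^-}{qv-\omega_k}\right]\frac{dv}v .$$

Here $(1+\mu^*)v$ and $J_k^\pm$ are bounded. We have $0\le\omega_k-\omega\le(e^\epsilon-1)\omega$, because $\omega/v$ decreases. For small $\epsilon$, (14) bounds both denominators below by a constant times $v$. The sum is thus $O(\epsilon^2L)$.

To obtain an MHL ladder, split each state $k$ into a state $x_k$ with excess free energy $\gamma$ and a state $y_k$ with none, and identify $y_0$ with $\&$. Put the forward reactions on the $x$ rail, the return reactions on the $y$ rail, and the exit at $x_n$. By (1), the rail rates and the catalytic rate are then the same for both substrates. Join $x_k$ to $y_k$ by a rung with $c=q^2$, so that the only discrimination is the factor $e^\gamma$ in the rate $x_k\to y_k$.

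Conservation fixes the currents $(J,I)$ of each rung. If $I=q^2v_kJ$, keep both ends at the level $v_k$ and let $j^\pm\to\infty$ at fixed $J$. The dissipation (3) of the rung tends to zero. Otherwise displace the level of one end slightly, moving $x_0$ for $k=0$ and $y_k$ for $k\ge1$. Choose the direction so that $I-q^2vJ>0$ when the rung is oriented toward the lower level. By Lemma 1 the rung exists, and its dissipation vanishes with the displacement. The rails keep their currents, and their dissipation changes continuously. ∎

The same architecture is optimal when the number of states is limited.

**Theorem 3.** *Consider a network with $N$ bound states and one exit, at a level $v_*<\rho_0$. There is a double chain with at most $N$ bound states that has the same $c^F$, the same error and no larger dissipation.*

*Proof.* Let $\rho_0=v_0>v_1>\dots>v_n=v_*$ be the distinct levels in $[v_*,\rho_0]$, so that $n\le N$. Cut every reaction at these levels, using Lemma 1. Discard the pieces outside $[v_*,\rho_0]$ and the reactions between equal levels, and identify states of equal level. Conservation, summed over the states below a gap $(v_k,v_{k-1})$, shows that the pieces crossing that gap carry the total currents $(1,\rho)$.

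Replace a piece with factor $c=\theta+(1-\theta)q^2$ by two parallel pieces, with factors $1$ and $q^2$ and right fluxes $\theta j^\pm$ and $(1-\theta)j^\pm$. The total currents and (3) are unchanged. Finally, merge the parallel pieces of equal factor. This cannot increase (3), since $T$ is convex and homogeneous of degree one. ∎

For the rates chosen in [8], adding cycles to the ladder increased the dissipation at a given error. Theorems 1–3 show that, with optimal rates, the dissipation instead decreases toward $\Phi$ as more cycles are allowed.

The optimal ladder is a counter-current cascade. For $\rho\ll v\ll q^{-2}$ its return current is $1/(q-1)$ per product, and each cycle is driven by an affinity close to $2\epsilon\coth(\Gamma/4)$. A rejected substrate goes back by one stage only, so the purification already achieved is kept. This is why the cost is logarithmic in the error, whereas it is a power law for the resetting schemes of [13]. Cascades with reflux are classical in isotope separation, where their energy cost has also been studied [18,19].

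## 6. The kinetic regime

In the kinetic regime the catalysis is less selective than the best internal reaction, so that $c^F>1$. Theorem 1 still holds, but the exit must now lie at the lower level $\rho/c^F$. The exact trade-off acquires a second branch.

**Theorem 4.** *Consider networks with one exit of factor $c^F=\kappa>1$. Let $\rho<\kappa\rho_0$ and $(q-1)\rho\le2$, and put*

$$v_*=\rho/\kappa,\qquad \hat v=\min\{\rho_0,\max\{V(\rho),v_*\}\}.$$

*Then*

$$\inf\sigma=\int_{\hat v}^{\rho_0}\mu^*(v)(qv-\rho)\frac{dv}v+(1+\rho)\ln\frac{\rho-v_*}{\rho-\hat v}+\rho\ln\frac{\hat v}{v_*}. \tag{17}$$

*Proof.* By (14), $V(\rho)<\rho$, and hence $\hat v<\rho$. The last two terms of (17) equal $\int_{v_*}^{\hat v}h_v(1,\rho)\,dv/v$.

For the upper bound, use the chain of Theorem 2 from $\rho_0$ down to $\hat v$. Its return currents (16) are positive, because $\omega(v)>\rho$ for $v>V(\rho)$. If $\hat v>v_*$, append one reaction from $\hat v$ to $v_*$ with $c=1$ and currents $(1,\rho)$.

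For the lower bound, apply Lemma 2 with $(\lambda^*,\mu^*)$ on $[\hat v,\rho_0]$. On $[v_*,\hat v)$, where $v<V(\rho)$, use instead

$$\lambda=\frac{v(2\rho+\rho^2-v)}{(\rho-v)^2},\qquad \mu=\frac{v+2\rho v-\rho^2}{(\rho-v)^2}.$$

These satisfy

$$1+\mu=\frac{v(1+v)}{(\rho-v)^2},\qquad v(1+\lambda)=\rho^2(1+\mu),\qquad \lambda+v\mu=2\rho(1+\mu).$$

Thus $G_v=(1+\mu)(I-\rho J)^2$, and (6) gives $\lambda-\mu\rho=h_v(1,\rho)$.

The form $G_{q^2v}$ is nonnegative when $|\lambda+q^2v\mu|\le q(\lambda+v\mu)$, that is, when $qv|\mu|\le\lambda$. The inequality $qv\mu\le\lambda$ is equivalent to $v\le V(\rho)$. The inequality $-qv\mu\le\lambda$ reads

$$(q-1)\rho^2\le2\rho+(q-1)v+2q\rho v,$$

and follows from $(q-1)\rho\le2$. The multipliers are therefore admissible, and (7) gives the right-hand side of (17). ∎

In the purely kinetic regime $\rho_0=q^{-2}$, so the hypotheses hold throughout the proofreading range $\rho\le\rho_0$. By (14), expression (17) exceeds $\Phi(\rho)$ by an amount that stays bounded as $\rho\to0$. The energetic and kinetic regimes thus have the same asymptotic cost $K$ per unit of $L$.

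At the other end, when $V(\rho)\ge\rho_0$, the optimum in (17) is a single reaction. In that range no network dissipates less than the MM scheme.

## 7. The mean step time

Multiplying all rates by a constant changes $\tau$ but neither $\rho$ nor $\sigma$, so a time–error trade-off requires a limit on the rates. We assume that the internal rates of the right substrate out of any one state add up to at most $k_{\max}$. Define

$$s_1=\frac{\Gamma}{e^\Gamma-1},\qquad s_2=q^2s_1=s_1+\Gamma,\qquad C=s_1-1-\ln s_1=s_2-1-\ln s_2 .$$

Note that $s_1<1<s_2$.

**Theorem 5.** *If all exits have the factor $c^F=\kappa$, then*

$$k_{\max}\tau\ \ge\ (1-\xi)\,\frac{L-\kappa}{C}. \tag{18}$$

*The coefficient $1/C$ is optimal as $\rho\to0$.*

*Proof.* Let $\mathcal N$ be the sum of all one-way internal fluxes $j$ of the right substrate. The limit on the rates gives $J_{\rm r}\mathcal N\le k_{\max}$, or $k_{\max}\tau\ge(1-\xi)\mathcal N$.

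For a transition $x\to y$ put $\Delta=\ln(v_x/v_y)$. Weight the right conservation law by $\ln(\rho_0/v)$ and the wrong one by $1/v-1/\rho_0$. Since $\sum_xP_xv_x=\rho/\kappa\le\rho$, we find, using Jensen's inequality in the first relation,

$$\sum j\,\Delta=\sum_xP_x\ln\frac{\rho_0}{v_x}\ge L,\qquad \sum j\,c\,(e^\Delta-1)=\kappa-\frac\rho{\rho_0}\le\kappa .$$

For $s=cs_1\in[s_1,s_2]$ we have $\Delta-s(e^\Delta-1)\le s-1-\ln s\le C$, the last step by convexity. Hence $C\mathcal N\ge L-s_1\kappa$, and (18) follows.

To show optimality, choose $\Delta_+$ close to $-\ln s_1$ and $\Delta_-$ close to $\ln s_2$, of the form $\Delta_\pm=m_\pm\epsilon$ with integers $m_\pm$ and $\epsilon<\Gamma$. Take the levels $v_k=\rho_0e^{-k\epsilon}$ for $0\le k\le n$, with $\&$ at $k=0$ and the exit at $k=n$, so that $\rho=\kappa v_n$. Wherever they fit, place one-way fluxes $a_+$ from $k$ to $k+m_+$ with $c=1$, and $a_-$ from $k+m_-$ to $k$ with $c=q^2$. Fix them by

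$$a_+(e^{\Delta_+}-1)=q^2a_-(1-e^{-\Delta_-}),\qquad m_+a_+-m_-a_-=1. \tag{19}$$

At the limiting values of $\Delta_\pm$, the first equation gives $a_+/a_-=(s_2-1)/(1-s_1)$, and then $\Delta_+a_+-\Delta_-a_-=C(a_++a_-)$. For nearby values, therefore, $a_\pm>0$ and $(a_++a_-)/\epsilon$ is as close to $1/C$ as we wish.

By (19), every gap between consecutive levels carries the currents $(1,0)$, except for a bounded number of gaps near the ends. Make each reaction reversible by adding a reverse flux $1/n$. The currents $(J_k,I_k)$ still needed to bring the $k$th gap to $(1,\rho)$ then satisfy $\sum_k(|J_k|+|I_k|/v_k)=O(1)$ as $n\to\infty$.

We supply them by two reactions across that gap, with factors $1$ and $q^2$. Their four one-way fluxes contribute to $(J,I/v_k)$ along the vectors $(1,e^\epsilon)$, $(-1,-1)$, $(1,q^2e^\epsilon)$ and $(-1,-q^2)$. Since $e^\epsilon<q^2$, the positive combinations of these vectors fill the plane. The correction therefore needs a total flux $O(1)$, and

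$$\mathcal N=(a_++a_-)L/\epsilon+O(1).$$

Finally, choose the occupations so that the internal right rates out of every state add up to $k_{\max}$. For bounded $\gamma_x$ the wrong complexes have total probability $O(J_{\rm r}/k_{\max})$, because the levels decrease geometrically. Normalization gives $k_{\max}\tau=(1-\xi)[\mathcal N+O(1)]$. ∎

For $\Gamma=3$ one finds $C\simeq1.01$, or about one jump per unit of $L$. The chains of Theorem 2 have $\mathcal N=O(L/\epsilon^2)$ by (5). They thus come within any fixed fraction of the least dissipation in a time that is still proportional to $L$.

## 8. The Wong–Amir–Gunawardena model

The networks of [14,15] have one free state and one exit. The two substrates have equal binding and catalytic rates, and the wrong one unbinds $f>1$ times faster. Reactions between bound states have equal rates in the WAG class. In the extension considered in [15], their wrong rates may be multiplied, in both directions, by a factor in $[ft,f]$, with $0<t<1$. The WAG class is contained in the case $t=1/f$.

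These works count the entropy production differently from [8]: catalysis and unbinding from the exit are merged into one transition, whose reverse is binding to the exit. We denote the resulting dissipation per right product by $\tilde\sigma$. Its values are not directly comparable with $\Phi$.

Put $E=-\ln(f\rho)$ and $b=1-1/f$. Ravi's two-site constant is

$$k_*=\min_{I>tJ,\ J-I>b}\left[h_t(J,I)+\frac{J^2+I^2}{J-I-b}\right]. \tag{20}$$

The variables of [15] are $\nu_{\rm in}=I/t-J$ and $\nu_{\rm ex}=J-I-b$, and for $t=1/f$ the constant is called $\kappa_2$. Theorem R of [15] gives $\limsup_{E\to0^+}\inf\tilde\sigma/E\le k_*$, for the extended class and for the WAG class itself. Conjecture 1 of [15] asserts that, in the WAG class, the limit equals $\kappa_2$. We prove this for every $t$.

**Theorem 6.** $\displaystyle\lim_{E\to0^+}\inf\tilde\sigma/E=k_*$.

*Proof.* Only the lower bound is needed. The function in (20) diverges at the boundary of its domain and at infinity, so it has an interior minimizer $(J_0,I_0)$. Put

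$$\nu=J_0-I_0-b,\qquad A=J_0/\nu,\qquad B=I_0/\nu,\qquad m=A^2+B^2 .$$

Stationarity gives $\nabla h_t(J_0,I_0)=(\lambda,-\mu)$, with $\lambda=m-2A$ and $\mu=m+2B$. Since $h_t$ is convex and homogeneous of degree one, $h_t\ge\lambda J-\mu I$, with equality at $(J_0,I_0)$. It follows that $G_t\ge0$ and that

$$k_*=\lambda J_0-\mu I_0+m\nu=mb .$$

Moreover,

$$G_1=[(A-1)J-AI]^2+[BJ-(B+1)I]^2\ge0 .$$

Fix $0<\theta<1$. The form belonging to $(\theta\lambda,\theta\mu)$ is $(1-\theta)(zJ^2+I^2)+\theta G_z$, which is positive definite for $z\in[t,1]$. It remains so for $z\in[te^{-E},1]$ when $E$ is small.

In the notation of sec. 2, $\gamma_x=\ln f$, $\rho_0=t$ and $q^2=1/t$, and the exit lies at the level $tu$, with $u=e^{-E}$. The constant pair $(\theta\lambda,\theta\mu)$ is thus admissible on $[tu,t]$.

Let $Y$ be the binding flux into the exit, which is the same for both substrates. Let $X$ and $\tilde X$ be the merged right and wrong fluxes out of it, so that $\tilde X=u(X-b)$. The remaining reactions deliver $J=X-Y$ and $I=\tilde X-Y$ to the exit, and nothing to the other bound states. Therefore

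$$uJ-I=ub+(1-u)Y, \tag{21}$$

and Lemma 2 gives

$$\tilde\sigma\ge\theta E(\lambda J-\mu I)+T(X,Y)+T(\tilde X,Y).$$

As in [15], we use

$$T(X,Y)\ge4(\sqrt X-\sqrt Y)^2\ge\alpha(X-Y)-\frac{\alpha^2\,Y}{4-\alpha}\qquad(\alpha<4).$$

Take $\alpha=\theta E(mu-\lambda)$ for $X$ and $\tilde\alpha=\theta E(\mu-m)$ for $\tilde X$. With (21) this yields

$$\tilde\sigma\ge\theta E\,u\,mb+Y\left[\theta Em(1-u)-\frac{\alpha^2}{4-\alpha}-\frac{\tilde\alpha^2}{4-\tilde\alpha}\right].$$

The bracket does not depend on the network, and equals $\theta(1-\theta)mE^2+O(E^3)$. For all sufficiently small $E$, every network therefore has $\tilde\sigma\ge\theta k_*Ee^{-E}$. Let $E\to0$ and then $\theta\to1$. ∎

## 9. Conclusions

When the topology is free, the least dissipation needed for a given accuracy is fixed by the range of the transition-state discrimination and by the selectivity of the catalysis. It is given by (10) in the energetic regime and by (17) in the kinetic one. At small errors the least dissipation is $\ln(1/\xi)/\sinh^2(\Gamma/4)$ and the least time is $\ln(1/\xi)/(Ck_{\max})$, to leading order. These expressions give a reference against which any proofreading scheme of the form (1) can be measured.

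The optimum in (10) is a limit of many weakly driven cycles. An enzyme with few states, or one that must spend a whole ATP in each cycle, obeys the bound but need not come close to it. For a limited number of states, Theorem 3 reduces the question to a double chain, whose optimum we have not obtained in closed form. The exact joint trade-off between time and dissipation also remains open, as does the least total dissipation of the WAG class at finite $E$.
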